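\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{assu}[teor]{Assumption}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\underline h}
\newcommand{\hh}{\mathbf h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\renewcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ent}{ent}
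\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Extensive chaos in a tumor growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the global attractor of a Cahn--Hilliard--reaction--diffusion model of
tumor growth in large three-dimensional domains. We construct an admissible potential
and proliferation function, and an open set of constant coefficients, for which the
topological entropy and the fractal dimension of the attractor are bounded above and
below by multiples of the volume of the domain. The coefficients are fixed once and
for all. The domain is any smooth bounded union of balls of a fixed radius.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35B41; 35Q92; 37B40; 37L10; 37L30; 92C17

\section{Introduction}

In diffuse interface models of tumor growth, an order parameter $\fhi$ distinguishes
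the tumor ($\fhi=1$) from the host tissue ($\fhi=-1$), and its growth is fed by a
nutrient $\sigma$. We consider the following case of the model of \cite{GLSS}:
\begin{align}
&\fhi_t-\Delta\mu=(P\sigma-A)h(\fhi),\label{CH1}\\
&\mu=-\Delta\fhi+\psi'(\fhi),\label{CH2}\\
&\sigma_t-\Delta\sigma=-C\sigma h(\fhi)+B(\sigma_s-\sigma).\label{nutr}
\end{align}
It is posed in a smooth bounded domain $\Omega\subset\RR^3$, with homogeneous Neumann
conditions for all unknowns. The constants $P,A,C,B$ are the rates of proliferation,
apoptosis, consumption and supply, and $\sigma_s$ is the nutrient level in the vasculature.

Miranville, Rocca and Schimperna \cite{MRS} found conditions under which
\eqref{CH1}--\eqref{nutr} has a global attractor. For well-posedness of the model with
chemotaxis see \cite{GL}. Attractors for related systems are constructed in
\cite{FGR,GY,SS}. In \cite{FGR,GY} the sources are compatible with an energy law,
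and \cite{GY} identifies the attractor with the unstable set of the equilibria. No such
law is available for \eqref{CH1}--\eqref{nutr}. It is therefore natural to ask how
complicated the motion on its attractor is, and how this depends on the size of the tissue.

This is an instance of a general question about dissipative equations, raised for
fluids by Ruelle \cite{Ru}: is chaos \emph{extensive}, that is, proportional to the
volume? Upper bounds of this order are known for several equations \cite{CE,Te}.
Lower bounds for the dimension can often be read off from an unstable equilibrium.
Lower bounds for the entropy are much harder, since they require many independent
chaotic motions that persist for all time. Zelik and Mielke \cite{ZM} obtained them for
a one-dimensional Swift--Hohenberg equation with space-time periodic forcing. The closest
earlier result is that of Turaev and Zelik \cite{TZ}, who proved positivity of the
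space-time entropy for a quintic Ginzburg--Landau equation with broken phase symmetry on
the real line. We know of no earlier result of this kind for an autonomous,
translation-invariant equation in dimension greater than one, or in bounded domains of
arbitrary shape.

We prove that, for suitable fixed data satisfying the hypotheses of \cite{MRS}, the
attractor $\cA_\Omega$ satisfies
\[
c_*|\Omega|\le\ent(\cA_\Omega)\le C_*|\Omega|,\qquad
c_*|\Omega|\le\dim(\cA_\Omega)\le C_*|\Omega|
\]
in every smooth bounded domain that is a union of balls of a fixed radius.
Nothing is tuned to the domain.

The lower bound is obtained by filling $\Omega$ with localized spots, each oscillating
chaotically. The main obstruction is translation invariance. Nothing pins a spot, so
arbitrarily weak interactions may eventually drive it into another spot or into the
boundary. The idea of arresting this drift by selecting trajectories is due to
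\cite{TZ}. In a bounded three-dimensional domain, the drift must be confined in all
three directions and for all time. We achieve this with a spot that can be
\emph{steered}. Its shape follows an Anosov flow, and a small displacement along the
unstable direction suffices to choose the direction of its subsequent motion. This
cancels any weak disturbance and leaves enough choices to produce entropy.

To construct the spot we use the delayed action of the nutrient. A stiff spot obeys an
equation with memory, whose kernel can be prescribed through $h$. Related uses of slow
fields to enrich the motion of a front appear in \cite{CHIR}. Realizing prescribed
vector fields on invariant manifolds goes back to Pol\'a\v cik (see \cite{Po}), and using
neural networks for this purpose goes back to Vakulenko \cite{Va}.

Section~\ref{sec:main} contains the assumptions and results, and
Section~\ref{sec:proofs} the proofs.

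\section{Main results}\label{sec:main}

We write $\|\cdot\|$ for the $L^2$-norm and $R$ for $-\Delta$ with Neumann conditions.
We work with smooth data in the class of \cite{MRS}.

\begin{assu}\label{ass}
The functions $\psi\ge0$ and $h$ are smooth. Moreover, $\psi'(0)=0$, and outside a bounded
set $\psi'$ is a cubic polynomial with positive leading coefficient. The function $h$ is
nondecreasing, $h(-1)=0$, $h=1$ on $[1,\infty)$, and $h=-\hg<0$ near $-\infty$.
The constants $A,B,C,P$ are positive, $\sigma_s\in(0,1)$, and
\begin{equation}\label{comp}
B-C\hg>B\sigma_s,\qquad A>\frac{PB\sigma_s}{B-C\hg}.
\end{equation}
\end{assu}

Under this assumption it is proved in \cite{MRS} that the problem has a unique global
weak solution for $\fhi_0\in H^1(\Omega)$ and $0\le\sigma_0\le1$, and that the
resulting semiflow has a global attractor $\cA_\Omega$, bounded in
$H^2(\Omega)\times H^1(\Omega)$. (The normalization $|\Omega|=1$ made there is inessential.)
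We denote by $\dim(\cA_\Omega)$ its fractal dimension in $L^2\times L^2$, and by
$\ent(\cA_\Omega)$ the topological entropy of the time-one map on it.

\begin{defi}
A smooth bounded domain is \emph{$\ell$-thick} if it is a union of open balls of radius $\ell$.
\end{defi}

The upper bounds hold for all admissible data.

\begin{teor}\label{teo:up}
Let Assumption~\ref{ass} hold and let $\ell>0$. There is $C_*>0$ such that
$\ent(\cA_\Omega)+\dim(\cA_\Omega)\le C_*|\Omega|$ for every $\ell$-thick domain $\Omega$.
\end{teor}

Our main result is that they are attained.

\begin{teor}\label{teo:low}
There exist functions $\psi,h$ and a nonempty open set of constants
$(A,B,C,P,\sigma_s)$ satisfying Assumption~\ref{ass}, and numbers $\ell_*,c_*>0$, such that
\[
\ent(\cA_\Omega)\ge c_*|\Omega|,\qquad \dim(\cA_\Omega)\ge c_*|\Omega|
\]
for every $\ell_*$-thick domain $\Omega\subset\RR^3$.
\end{teor}

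\begin{coro}
For these data and every smooth bounded domain $\Omega_0$, the entropy and the dimension
of $\cA_{L\Omega_0}$ are both of exact order $L^3$ as $L\to\infty$.
\end{coro}

\begin{osse}
The functions $\psi$ and $h$ are constructed in the proof. The potential is nonconvex
on both sides of $\fhi=-1$, and we make no claim of a lower bound for the standard
quartic double well. The chaotic sets that we find are of saddle type.
\end{osse}

\section{Proofs}\label{sec:proofs}

Generic constants are denoted by $C$, or hidden in the symbol $\lesssim$.
They never depend on $\Omega$ or on the number of spots.

\subsection{Proof of Theorem~\ref{teo:up}: Upper bounds}

An $\ell$-thick domain satisfies a cone condition depending only on $\ell$. Hence the
constant of $H^1\subset L^6$ is uniform \cite{AF}. By \cite[Sec.~2.4]{Da}, the
spectral projector $P_E$ of $1+R$ on $[1,E]$ then has a kernel satisfying
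$P_E(x,x)\lesssim E^{3/2}$.

On $\cA_\Omega$, comparison gives $0\le\sigma\le B\sigma_s/(B-C\hg)$, so $A-P\sigma$ is
bounded below by a positive constant. Test \eqref{CH1} by $\mu$ and use
$h\psi'\ge\kappa|\fhi|^3-C$. For some $\kappa>0$ we get
\[
\frac{d}{dt}\int_\Omega\Big(\frac12|\nabla\fhi|^2+\psi(\fhi)\Big)+\|\nabla\mu\|^2
+\kappa\int_\Omega|\fhi|^3\le C\big(|\Omega|+\|\nabla\fhi\|^2+\|\nabla\sigma\|^2\big).
\]
Since $\|\Delta\fhi\|^2\le(\nabla\mu,\nabla\fhi)+C\|\nabla\fhi\|^2$ and
$\|\nabla\fhi\|^2\le\|\fhi\|\|\Delta\fhi\|$, the term $C\|\nabla\fhi\|^2$ can be absorbed.
Testing \eqref{nutr} by $\sigma$ bounds the time average of $\|\nabla\sigma\|^2$.
Therefore
\begin{equation}\label{avg}
\limsup_{T\to\infty}\ \sup_{\cA_\Omega}\ \frac1T\int_0^T\!\!\int_\Omega|\fhi|^3\lesssim|\Omega|.
\end{equation}

Give $\mathbf H=(H^1)'\times L^2$ the norm $\big(((1+R)^{-1}u,u)+\|v\|^2\big)^{1/2}$.
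As $\fhi$ is bounded in $H^2$ and $0\le\sigma\le1$, the usual energy estimate shows
that the semiflow is uniformly differentiable on $\cA_\Omega$ in $\mathbf H$. Write
$\psi''(\fhi)=a-\lambda$, where $\lambda$ is constant and $0\le a\lesssim1+\fhi^2$, and set
$\zeta=(1+R)^{-1}u$. Since $R\zeta=u-\zeta$ and $-au(u-\zeta)\le a\zeta^2/4$, the
quadratic form of the linearized generator in $\mathbf H$ is at most
\[
-\tfrac12\big(\|u\|_{H^1}^2+\|v\|_{H^1}^2\big)+C\|(u,v)\|_{\mathbf H}^2+\tfrac14\int_\Omega a\zeta^2.
\]

Let $(u_i,v_i)$, $i\le n$, be orthonormal in $\mathbf H$. For every $E\ge1$,
\[
\sum_i\big(\|u_i\|_{H^1}^2+\|v_i\|_{H^1}^2\big)\ge E\big(n-CE^{3/2}|\Omega|\big).
\]
For $\rho=\sum\zeta_i^2$ we use Rumin's argument \cite{Rum}. Bessel's inequality in
$H^1$ gives $\sum|P_E\zeta_i|^2\lesssim E^{1/2}$, and hence
\[
n\ge\sum_i\|\zeta_i\|_{H^1}^2=\int_\Omega\int_0^\infty\sum_i|(1-P_E)\zeta_i|^2\,dE\,dx
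\gtrsim\int_\Omega\rho^3.
\]
Thus $\int a\rho\le n+C\int a^{3/2}$. Taking $E$ large, all $n$-dimensional traces are
at most $-n+C\int_\Omega(1+|\fhi|^3)$. By \eqref{avg}, $n$-dimensional volumes grow at
an exponential rate at most $-n+C|\Omega|$.

Now \cite[Thm.~V.3.3]{Te} bounds the dimension in $\mathbf H$ by $C|\Omega|$.
By interpolation with the $H^2$-bound, passing to $L^2\times L^2$ costs at most a factor $3/2$.
By the covering lemma for ellipsoids \cite[Lemma~V.3.1]{Te}, for large $T$ the time-$T$
image of a sufficiently small ball in $\cA_\Omega$ is covered by $e^{CT|\Omega|}$ balls of
half its radius. Iterating gives the entropy bound. \qed

\subsection{Extensive vector fields}

In this subsection $M$ is the product of a closed manifold with open balls or Euclidean
spaces. Distances and $C^k$-norms on $M^N$ refer to the \emph{maximum} norm over the factors.
The entropy of a family of curves defined for $t\ge0$ is
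$\lim_{r\to0}\limsup_{T\to\infty}T^{-1}\log n(T,r)$, where $n(T,r)$ is the largest number
of curves that are pairwise $r$-apart in $C^0([0,T])$. It does not decrease under
uniform immersions of a compact set. Indeed, two curves that start close and later
separate pass through every small intermediate distance.

\begin{defi}
A smooth vector field $F$ on $M$ is \emph{extensive} if there are a compact set
$K\subset M$, an integer $k$ and $\delta,h_0>0$ with the following property. For every $N$
and every continuous $E$ with $\sup_{t,j}\|E_j(t,\cdot)\|_{C^k(K^N)}\le\delta$, the solutions of
\[
y_j'=F(y_j)+E_j(t,y),\qquad j=1,\dots,N,
\]
that stay in $K^N$ for all $t\ge0$ have entropy at least $h_0N$.
\end{defi}

This property is open under $C^k$-perturbations of $F$. The next lemma is a version of the
slow manifold theorem \cite{Fe,He} with constants independent of $N$. Consider
\begin{equation}\label{slow}
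y_j'=F(y_j)+E_j(t,y,q),\qquad \beta q'=\mathbb Aq+Z(t,y,q),
\end{equation}
where $q$ lies in the unit ball of a Banach space $\cZ$ and $Z$ takes values in
$\cY\supset\cZ$. We allow two cases.
\begin{itemize}
\item[(a)] $\mathbb A$ is fixed and has an exponential dichotomy, with Green's function
satisfying $\|G(t)\|_{\cY\to\cZ}\le C_0|t|^{-7/8}e^{-\gamma_0|t|}$.
\item[(b)] $\cY=\cZ=(\RR^n)^N$ and $(\mathbb Aq)_j=\mathbb A(y_j)q_j$, where
$\mathbb A(\cdot)$ is a smooth family of hyperbolic matrices.
\end{itemize}

\begin{lemm}\label{lift}
Let $F$ be extensive and let $K'$ be a compact neighborhood of $K$. There is
$\delta'>0$, independent of $N$, such that the following holds whenever $0<\beta\le\delta'$ and
$E,Z$ have $C^{k+1}$-norms at most $\delta'$ for $y\in(K')^N$, uniformly in $t$.
There is a graph $q=\Phi(t,y)$, with $\|\Phi(t,\cdot)\|_{C^k}\le1$, carrying a family
of solutions of \eqref{slow} whose $y$-components stay in $K^N$ and have entropy at least $h_0N$.
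\end{lemm}

\begin{proof}
Enlarging $K$ and $K'$ in the applications, or cutting off near $K$, we may extend the
data to $M^N$ with uniform bounds. To do so, compose factor by factor with a smooth map into a
compact set which is the identity on $K$, and cut off the $j$-th equation in $y_j$.

Let $\Phi$ be continuous with $\sup_t\|\Phi(t,\cdot)\|_{C^{k,1}}\le1$. Such maps form a
complete space in the sup norm. Let $y(t)$ solve the first equation with
$q=\Phi(t,y)$ and $y(t_0)=y_0$. Its derivatives in $y_0$ up to order $k$, and the Lipschitz
constant of the last one, are bounded by $Ce^{\Lambda|t-t_0|}$, with $C,\Lambda$
independent of $N$ and $\beta$.

For small $\beta$, the equation $\beta q'=\mathbb Aq$ has a dichotomy along $y(t)$ with
rate of order $1/\beta$. In case (b) this follows, factor by factor, from the
theorem on slowly varying systems \cite[Lecture~6]{Co}. Thus
$\beta\partial_t-\mathbb A$ has a uniformly bounded inverse on functions of growth
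$e^{\Lambda'|t-t_0|}$, for any fixed $\Lambda'$ and small $\beta$.

Let $q$ be the bounded solution of $\beta q'=\mathbb Aq+Z(t,y,\Phi(t,y))$, and set
$\widetilde\Phi(t_0,y_0)=q(t_0)$. Differentiating in $y_0$, and then taking a difference,
gives equations with the same linear part and with sources of size
$O(\delta')e^{\Lambda'|t-t_0|}$. Hence
$\|\widetilde\Phi(t_0,\cdot)\|_{C^{k,1}}\lesssim\delta'$. In the same way,
$\Phi\mapsto\widetilde\Phi$ has Lipschitz constant $O(\delta')$ in the sup norm.
The graph of its fixed point is invariant, and on it the perturbation
$E(t,y,\Phi(t,y))$ has $C^k$-norm $O(\delta')\le\delta$.
\end{proof}

\begin{coro}\label{fen}
Let $F_0,F_1$ be smooth vector fields, and let $\iota$ be an immersion of $M$ with
$F_0\circ\iota=0$. Suppose that $DF_0$ is hyperbolic on an invariant complement of
$D\iota(TM)$, and that this complement is a trivial bundle. If the projection $F$ of
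$F_1$ onto $TM$ along it is extensive, then $F_0/\beta+F_1$ is extensive for small $\beta$.
\end{coro}

\begin{proof}
Let $\mathsf N(y)$ be a frame of the complement. In the local coordinates
$\iota(y)+\beta^{2/3}\mathsf N(y)q$, the system reads $y'=F(y)+O(\beta^{1/3})$,
$\beta q'=\mathbb A(y)q+O(\beta^{1/3})$. Fix $\beta$ small. Every sufficiently small
perturbation of the $N$-fold product then falls under Lemma~\ref{lift}(b).
\end{proof}

We now give the basic example. Let $M_0$ be the suspension, with roof $1$, of a hyperbolic
automorphism of $\TT^2$ with eigenvalues $\Lambda>1$ and $1/\Lambda$. Let $f$ be its
vector field and $\tau\in\RR/\mathbb Z$ the height. Fix
$\kappa_1,\kappa_2,\kappa_3\in\CC\setminus\{0\}$. For $m\ge6$ consider, on
$M_0\times SO(3)\times\TT^m\times\RR^3$, the system
\begin{equation}\label{model}
\begin{gathered}
y'=f(y),\qquad g'=0,\qquad \theta_j'=-2\pi\ \ (j=4,5,6),\qquad\theta_j'=0\ \ \text{otherwise},\\
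X'=\sum_{a=1}^3b_a(y)\re\big(\kappa_ae^{i(4\theta_a-\theta_{a+3})}\big)\,ge_a .
\end{gathered}
\end{equation}
Here $X$ will be the position of a spot and $g$ its orientation.

\begin{lemm}[Steering]\label{steer}
There are smooth functions $b_a>0$ on $M_0$ for which \eqref{model} is extensive.
With the maximum norm on $\TT^m$, the constants are independent of $m$.
\end{lemm}

\begin{proof}
Choose $64$ distinct periodic orbits, labelled by $(n_1,n_2,n_3)\in\{0,1,2,3\}^3$.
Choose $b_a$ equal to $2+\cos(2\pi\tau+\pi n_a/2)$ on the orbit with that label. Along this
orbit, the mean of $X'\cdot ge_a$ is
\[
\tfrac12|\kappa_a|\cos(\arg\kappa_a+4\theta_a-\theta_{a+3}-2\pi\tau-\pi n_a/2),
\]
where the argument of the cosine is constant in time. So for any $g,\theta,\tau,X$,
one of the orbits has a mean velocity $\bar V$ with $\bar V\cdot X\le-c_1|X|$, where
$c_1>0$ is fixed.

Around each point use coordinates $(s,\xi)$. Here $s$ is the linear unstable coordinate,
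and $\xi$ collects the stable coordinate and the increments of $\tau,g,\theta,X$. For integer
$T$, the time-$T$ map multiplies $s$ by $\Lambda^T$ and expands no other coordinate
except $X$. For $X$ we have
\[
|\delta X(T)|\le|\delta X(0)|+C(\Lambda^T|\delta s|+T|\delta\xi|).
\]
We measure $X$ in a small fixed multiple of the Euclidean norm, so that the coefficient of
$\Lambda^T|\delta s|$ here is small.

A \emph{disc} centered at a point of the $N$-fold product is a graph $\xi=\Gamma(s)$ over
$[-\varrho,\varrho]^N$, with $\Gamma(0)=0$ and $\operatorname{Lip}\Gamma\le1$. We choose
$\varrho$ small, then $T$ large, then $\delta$ small. By Gronwall's lemma, the perturbed
time-$T$ map is $C^1$-close to the product map, uniformly in $N$ and in the initial time.
The preceding bounds and the Lipschitz inverse function theorem then show the following:
if a point of a disc has $|s|_\infty\le\varrho/2$, the image of the disc contains a disc centered
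at the image of that point.

Given a disc, select for each $j$ the periodic orbit appropriate to the $j$-th component of its
center. Stable lines are dense in $\TT^2$. Hence each of the intervals
$\pm[\varrho/4,\varrho/2]$ contains an $s_j$ whose unperturbed trajectory converges to this
orbit exponentially, with constants depending only on $\varrho$. This gives $2^N$ points
of the disc, pairwise at least $\varrho/2$ apart in the coordinates $s$. For each of them,
the new center satisfies
\[
X_j^{\rm new}-X_j^{\rm old}=T\bar V_j+O(\varrho T)+O_\varrho(1)+o_{\delta\to0}(1),
\qquad \bar V_j\cdot X_j^{\rm old}\le-c_1|X_j^{\rm old}|.
\]
With our order of choices the error is at most $c_1T/2$. Thus
\[
|X_j^{\rm new}|^2\le|X_j^{\rm old}|^2-c_1T|X_j^{\rm old}|+CT^2,
\]
and all centers remain in a ball $|X_j|\le C'T$. We take $K$ to be defined by
$|X|\le C''T$, with $C''$ large.

The construction can be repeated indefinitely. Each sequence of choices determines nested
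compact subsets of the first disc, and hence a solution staying in $K^N$. Different choices
give uniformly separated solutions, so the entropy is at least $N\log2/T$.
\end{proof}

\subsection{An extensive normal form}

For $z\in\CC^3$ define the real symmetric matrix $S(z)=|z|^2I+2\re(z\otimes\bar z)$.
For $a=1,2,3$, let $\cD_a(z,w)$ be an $O(3)$-equivariant $\CC^3$-valued polynomial,
homogeneous of degree four in $z$ and linear in $\bar w$. For real unit vectors $e$ and
$\zeta,\zeta'\in\CC$ we then have
$\cD_a(\zeta e,\zeta'e)=\kappa_a\zeta^4\bar\zeta'e$ for some $\kappa_a\in\CC$.

\begin{prop}\label{net}
Suppose that all $\kappa_a\ne0$. There are $m\ge6$, $\mu\in\CC^m$ and a real matrix $(A_{jk})$,
with $A_{11}=A_{22}=A_{33}\ne0$ and $A_{a,a+3}=A_{a+3,a}=0$ for $a=1,2,3$, such that the system
\begin{equation}\label{NF}
z_j'=\mu_jz_j+\sum_{k=1}^mA_{jk}S(z_k)z_j,\qquad
X'=\sum_{a=1}^3\re\cD_a(z_a,z_{a+3})
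\end{equation}
on $(\CC^3)^m\times\RR^3$ is extensive.
\end{prop}

\begin{proof}
\emph{Step 1.} The manifold $M_0$ is parallelizable, so it embeds with trivial normal bundle
in some $\RR^d$. We place it in a ball $\mathbb B$ whose closure does not contain $0$.
Add to $f$ a fast contraction along the normal fibers, and apply Corollary~\ref{fen}.
We obtain smooth extensions of $f$ and $b_a>0$ to $\overline{\mathbb B}$ for which \eqref{model}, with
$y\in\mathbb B$, is extensive. The constants are still independent of $m$.

\emph{Step 2.} With $r=\sqrt{1+x^2}$, put
\[
s_0(x)=x+x/r,\quad s_1(x)=3+2r+1/r,\quad s_2(x)=1+2r-1/r,\quad s_3(x)=1+r.
\]
All odd Taylor coefficients of $s_0$ are nonzero. So are all even ones of $s_1,s_2,s_3$,
because $\binom{-1/2}{n}=(1-2n)\binom{1/2}{n}$. Differentiating in $\mathbf a\in\RR^d$ at
$\mathbf a=0$, as in \cite{Pi}, shows that the closed span of the functions $s_0(\mathbf a\cdot y)$
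contains all odd polynomials. For each of $s_1,s_2,s_3$ it contains all even polynomials.
Since $\overline{\mathbb B}$ is disjoint from its negative, each of these classes is dense in
$C^k(\overline{\mathbb B})$. We may therefore choose finitely many vectors $\mathbf a_l$ and reals
$c_{il},d_{al}$ such that
\begin{equation}\label{approx}
f_i\approx\sum_lc_{il}\,s_0(\mathbf a_l\cdot y),\qquad
b_a^2\approx\sum_ld_{al}\,s_a(\mathbf a_l\cdot y),
\end{equation}
with arbitrarily small $C^k$-errors.

\emph{Step 3.} We construct \eqref{NF} in the form $F_0/\beta+F_1$, where $F_0$ is given by
\begin{equation}\label{fast}
z_j'=\mathbf M_jz_j-\tfrac13S(z_j)z_j,\qquad X'=0.
\end{equation}
The modes will be ordered, and each $\mathbf M_j$ will be a real combination of $I$ and of the
$S(z_k)$ for earlier modes $k$.

Suppose that $\mathbf M_j$ is fixed, with largest eigenvalue $m_1>0$. Then
$e^{i\theta}\sqrt{m_1}\,n$ is an equilibrium for every real unit eigenvector $n$ of $m_1$.
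The linearization there is symmetric, with eigenvalues
\[
-2m_1,\quad0,\quad m_i-m_1,\quad m_i-m_1/3\qquad(i=2,3).
\]
These equilibria thus form a normally hyperbolic manifold, provided no other eigenvalue
$m_i$ equals $m_1/3$. At such an equilibrium $S(z_j)=m_1(I+2n\otimes n)$.
We use four groups of modes, in the following order. Let $\vartheta>0$ be small.
\begin{enumerate}
\item \emph{Frame modes} $1,2,3$. Take $\mathbf M_a=I-\sum_{b<a}n_b\otimes n_b$.
The equilibria are $z_a=e^{i\theta_a}n_a$, with $n_a=ge_a$ and $g\in SO(3)$.
Set $\Pi=I-n_3\otimes n_3$. For $w\in\CC$ set
\[
[w]=\re w\,(n_1\otimes n_1-n_2\otimes n_2)+\im w\,(n_1\otimes n_2+n_2\otimes n_1).
\]
\item \emph{State modes}, one for each $i\le d$. Take $\mathbf M=\Pi$, and parametrize the
equilibria by $n=\cos(\vartheta y_i/2)n_1+\sin(\vartheta y_i/2)n_2$. Then
$2n\otimes n=\Pi+[e^{i\vartheta y_i}]$.
\item \emph{Auxiliary modes}, one for each $\mathbf a_l$. Take $\mathbf M=\Pi+[w_l]$, where
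\[
w_l=1+\sum_i(\mathbf a_l)_i\frac{e^{i\vartheta y_i}-1}{\vartheta}
=1+i\,\mathbf a_l\cdot y+O(\vartheta).
\]
The eigenvalues are $1\pm|w_l|$ and $0$. At equilibrium, the matrix $S$ of this mode is
$S_l=(1+|w_l|)(I+\Pi+[w_l/|w_l|])$.
\item \emph{Output modes} $4,5,6$. Take
$\mathbf M_{a+3}=\sum_ld_{al}S_l-\lambda\sum_{b\ne a}n_b\otimes n_b$, with $\lambda$ large.
As $\lambda\to\infty$ and $\vartheta\to0$, the top eigenvector tends to $n_a$ and the top
eigenvalue tends to $\sum_ld_{al}s_a(\mathbf a_l\cdot y)$.
\end{enumerate}
Each displayed matrix is the value, on the equilibria of the earlier modes, of a combination
of the required kind. The system is triangular, so we obtain a normally hyperbolic
immersed manifold of zeros of $F_0$, parametrized by $(y,g,\theta,X)$.
Its normal bundle is trivial, by $SO(3)\times\TT^m$-equivariance and the contractibility
of $\mathbb B\times\RR^3$.

Let $F_1$ consist of the $X$-equation in \eqref{NF}, the term $-2\pi iz_{a+3}$ for each output mode,
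and the term $\frac\vartheta2\sum_lc_{il}S_lz$ for the $i$-th state mode $z$. In the last term,
$S_l$ stands for $S$ of the $l$-th auxiliary mode. The projected field has $g'=0$ and the
phase velocities of \eqref{model}. Indeed, the frame is not forced, and the linearization
preserves the subspace where $z_j\in e^{i\theta_j}\RR^3$ for all $j$. Moreover,
\[
y_i'=\sum_lc_{il}(1+|w_l|)\im\big(e^{-i\vartheta y_i}w_l/|w_l|\big)
=\sum_lc_{il}s_0(\mathbf a_l\cdot y)+O(\vartheta).
\]
By \eqref{approx}, the projected field is as close as we wish to \eqref{model}.
Corollary~\ref{fen} applies. Finally, $A_{jj}=-1/(3\beta)$, and the modes $a$ and $a+3$ are not
coupled.
\end{proof}

\subsection{Choice of the nonlinearities}

\begin{lemm}\label{profile}
There are a smooth function $p$, with $p(u)=u$ near $0$ and $p(u)=u^3$ for large $|u|$,
and a smooth radial exponentially decaying solution $Q$ of $\Delta Q=p(Q)$ in $\RR^3$,
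with the following properties. We have $-1\le Q<1$. For some $r_0>0$, $Q>0$ exactly
when $r<r_0$. Also $Q'<0$ on $(0,r_0]$. Finally, the kernel of
$L=-\Delta+p'(Q)$ is spanned by the $\partial_iQ$.
\end{lemm}

\begin{proof}
Choose $Q$ on $[1,\infty)$, with $Q'>0$ for $r>1$, equal to $r^2+2/r-4$ near $1$ and to
$-e^{-r}/r$ near $\infty$. The equation defines $p$ on $[-1,0]$, with $p=6$ near $-1$ and
$p(u)=u$ near $0$.

Continue the solution to $r<1$. The energy $e=Q'^2/2-\int_0^Qp$ is nonincreasing in $r$.
The outer branch shows that $-\int_0^up<e(1)$ for all $u\in(-1,0]$. Thus, as $r$ decreases,
$Q$ increases, and $|Q'|$ stays away from zero until $Q$ reaches $0$. This happens at some
$r_0>0$, since a bounded radial solution would have $Q'(0)=0$. Continue slightly further with
$p(u)=u$. Then complete $Q$ to a decreasing profile equal to $Q(0)-r^2$ near $0$, with $Q(0)<1$.
Define $p$ on the new range by the equation, and extend it to $\RR$.

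In the sector of spherical harmonics of degree $l=1$, the radial kernel is spanned by $Q'$.
For large $l$ it is trivial. Suppose that a sector $l\ne1$ has a kernel, necessarily spanned
by one radial function $\phi$. Replace $Q'$ by $(1+t\chi)Q'$, with $\chi\in C_c^\infty(0,r_0)$,
keep $Q$ for $r\ge r_0$, and redefine $p$. The potential $p'(Q)$ varies at the rate
$(r^2Q'^2\chi')'/(r^2Q'^2)$. Hence the eigenvalue varies at a rate proportional to
\[
\int_0^{r_0}\chi\,\big(r^2Q'^2(\phi^2/Q'^2)'\big)'\,dr.
\]
Near $0$, $r^2Q'^2(\phi^2/Q'^2)'$ is asymptotic to a nonzero multiple of $(l-1)r^{2l+1}$, so it
is not constant. The rate is therefore nonzero for some $\chi$.
Finitely many small perturbations of this kind prove the lemma.
\end{proof}

Fix $p$ and $Q$, and set
\[
W=\nabla\Delta^{-1}Q=w(r)\frac xr,\qquad w(r)=r^{-2}\int_0^rQ(\rho)\rho^2\,d\rho,
\qquad\gamma=\tfrac13\|Q\|^2.
\]
Then $W$ belongs to every $H^s(\RR^3)$, $\operatorname{div}W=Q$ and $\Delta W=\nabla Q$.
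For a smooth function $H$ with $H(0)=0$, put $\hh=H(Q)$ and
\[
K_H(s)=\int\hh\,W\cdot\nabla e^{s\Delta}\hh\,dx,\qquad
c_j(H)=K_H^{(j)}(0)=\int\hh\,W\cdot\nabla\Delta^j\hh\,dx.
\]

\begin{lemm}\label{tune}
For every $J$ there is a smooth finite-dimensional family of smooth nondecreasing functions $H$
on which $(c_0,\dots,c_J)$ is a diffeomorphism onto a neighborhood of $0$. All its members satisfy
$H(0)=0$, $H'(0)>0$, $H=1$ on $[2,\infty)$ and $H=-1$ on $(-\infty,-2]$.
\end{lemm}

\begin{proof}
The $c_j$ are quadratic forms in the restriction of $H$ to the range of $Q$. It suffices to find a
finite-dimensional affine family on which $(c_0,\dots,c_J)$ has a regular zero with $H'>0$ on
this range. We can then multiply by a small constant and extend.

We argue by induction. We have $c_0=-\frac12\int Q\hh^2$, and $Q$ changes sign. Add to
$H(u)=u$ a nondecreasing function supported in $u>0$ and one supported in $u<0$.
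Suitable positive multiples give a regular zero of $c_0$.

Suppose that $(c_0,\dots,c_{j-1})$ has a regular zero. Let $\chi$ be smooth and nondecreasing,
with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $r_1\in(0,r_0)$ and $t>0$, add
$t\,n^{1/2-j}\chi(n(r_1-r))$ to $\hh$. This amounts to adding a nondecreasing function to $H$.

As $n\to\infty$, the values $c_0,\dots,c_{j-1}$ change by $o(1)$. So do all cross terms in
$c_j$, as one sees by moving the derivatives onto the smooth factors. On radial functions,
the symmetric part of $W\cdot\nabla\Delta^j$ has principal part
$-(jw'+Q/2)\partial_r^{2j}$. Hence $c_j$ changes by
\[
(-1)^{j+1}4\pi r_1^2\,t^2\,(jw'+Q/2)(r_1)\int|\chi^{(j)}|^2+o(1).
\]
Now $w'=Q-2w/r$. Thus $jw'+Q/2$ equals $(j/3+1/2)Q(0)>0$ at $0$, and
$-2jw(r_0)/r_0<0$ at $r_0$. Use two such additions, with opposite signs of this factor.
The limiting map has a regular zero with both amplitudes positive. All these maps are quadratic
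polynomials in finitely many parameters, so they converge in $C^1$, and the zero persists
for large $n$.
\end{proof}

Given $H$ and positive numbers $\nu,c,\eps,\alpha$, with $c<1/2$, take
\begin{gather*}
h(\fhi)=H(\fhi+1),\qquad\psi'(\fhi)=\frac{p(\fhi+1)-p(1)}{\nu\eps},\\
\sigma_s=\frac12,\qquad B=\frac1{\nu^2\eps},\qquad C=cB,\qquad
P\sigma_s=\frac{\alpha B}c,\qquad A=2P\sigma_s.
\end{gather*}
Assumption~\ref{ass} holds, with $\hg=1$. Put $\fhi=u-1$ and $\sigma=\sigma_s(1+cv)$, and measure
length in units of $\sqrt{\nu\eps}$ and time in units of $\nu^2\eps$. With $a=\alpha/c$, the system becomes
\begin{equation}\label{sys}
\begin{aligned}
u_t&=\eps^{-1}\Delta(-\Delta u+p(u))+(\alpha v-a)H(u),\\
v_t&=\nu\Delta v-v-(1+cv)H(u).
\end{aligned}
\end{equation}

\subsection{A spot with prescribed normal form}

In this subsection we work on $\RR^3$. As $\eps\to0$ one expects $u=Q(x-X(t))$.
Testing the first equation by $W(x-X)$ leads to the \emph{rigid system}, written in the moving frame:
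\begin{equation}\label{rigid}
\gamma X'=\alpha\int v\,\hh\,W\,dx,\qquad
v_t-X'\cdot\nabla v=\nu\Delta v-v-(1+cv)\hh .
\end{equation}
We first analyze \eqref{rigid}, and then justify the limit in Lemma~\ref{stiff}.

For $c=0$, Duhamel's formula gives
\[
\gamma X'(t)=-\alpha\int_0^\infty e^{-s}\int(\hh W)(x)\,(e^{\nu s\Delta}\hh)\big(x+X(t)-X(t-s)\big)\,dx\,ds.
\]
Put $X=\sqrt\nu\,Y$, $D=Y(t)-Y(t-s)$ and $k(s)=\frac\alpha{3\gamma}K_H(\nu s)$.
Taylor expansion and isotropy give
\begin{equation}\label{mem}
Y'+\int_0^\infty e^{-s}\Big[k(s)D+\tfrac1{10}k'(s)|D|^2D+\tfrac1{280}k''(s)|D|^4D+\cdots\Big]ds=0.
\end{equation}
Given real $d_0,\dots,d_{J-1}$ and small $\nu$, use Lemma~\ref{tune} to choose $H$ with
$c_j=\nu^{J-j}d_j$ for $j<J$ and $c_J=0$. Take $\alpha=3\gamma\nu^{-J}$. Then
\begin{equation}\label{kernel}
k(s)=\sum_{j<J}d_j\frac{s^j}{j!}+O\big(\nu(1+s)^{J+1}\big),
\end{equation}
and the same estimate holds for the first two derivatives. So the limiting kernel is an
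arbitrary real polynomial.

The characteristic function of \eqref{mem} is
\[
\dd(\lambda)=\lambda+\int_0^\infty e^{-s}k(s)(1-e^{-\lambda s})\,ds.
\]
We also write $\nn(\lambda)=(1+\lambda)\dd(\lambda)$. For polynomial $k$, the function
$\dd(\lambda)-\lambda$ is an arbitrary real polynomial in $1/(1+\lambda)$ vanishing at $\lambda=0$.
By Hermite interpolation, we may thus prescribe finitely many values and derivatives of $\dd$
on the imaginary axis, subject to conjugation symmetry and $\dd(0)=0$.

We use positive frequencies $\omega_1,\dots,\omega_m$ with $\omega_{a+3}=4\omega_a$ for $a=1,2,3$,
and with no other rational relations. Suppose that the zeros of $\dd$ near the imaginary axis are simple,
and consist of $0$, of points $\lambda_j$ close to $i\omega_j$, and of their conjugates. We use the standard formal
normal form procedure \cite{HI}. Assign frequency $\omega_j$ to $z_j\in\CC^3$ and
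$-\omega_j$ to $\bar z_j$. To any fixed order there is a unique formal solution
\begin{equation}\label{formal}
Y=\bar Y+\sum_j(z_j+\bar z_j)+\Xi(z),\qquad z_j'=\lambda_jz_j+N_j(z),\qquad\bar Y'=N_0(z),
\end{equation}
in which $\Xi,N_j,N_0$ are nonlinear, $N_j$ contains only monomials of frequency $\omega_j$,
$N_0$ only monomials of frequency $0$, and $\Xi$ none of frequency $0$ or $\pm\omega_j$.
Here $\bar Y$ is a real variable, the mean position.

These series are $O(3)$-equivariant, and in particular odd. The cubic monomials of $N_j$ are of type
$z_jz_k\bar z_k$. The series $N_0$ starts at degree five, with monomials of type
$z_a^4\bar z_{a+3}$ and their conjugates. We call
\begin{equation}\label{trunc}
z_j'=\mu_jz_j+N_j^{(3)}(z),\qquad X'=N_0^{(5)}(z)
\end{equation}
the \emph{principal part} with detuning $\mu$. Superscripts denote homogeneous components.

\begin{lemm}\label{memory}
There are $m$, $\omega$, $\mu$ and a polynomial $k$ such that the imaginary zeros of $\dd$ are
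exactly $0,\pm i\omega_j$, all simple, and \eqref{trunc} is extensive.
\end{lemm}

\begin{proof}
Prescribe $\dd'(0)=1$, $\dd(i\omega_j)=0$ and $\dd'(i\omega_j)=i$. Integration by parts shows that
\begin{align*}
\cc(\xi_1,\xi_2,\xi_3)&:=\int_0^\infty e^{-s}k'(s)\prod_{l=1}^3(1-e^{-\xi_ls})\,ds\\
&=\sum_l\nn(\xi_l)-\sum_{l<l'}\nn(\xi_l+\xi_{l'})+\nn(\xi_1+\xi_2+\xi_3).
\end{align*}
Collecting the resonant cubic terms in \eqref{mem} gives $N_j^{(3)}=\sum_kA_{jk}S(z_k)z_j$, where
\begin{equation}\label{Ajk}
A_{jj}=\frac{\nn(2i\omega_j)}{10i},\qquad
A_{jk}=\frac{\nn(i\omega_j+i\omega_k)+\nn(i\omega_j-i\omega_k)}{5i}\quad(j\ne k).
\end{equation}
Up to conjugation, the points occurring here are distinct and differ from the prescribed zeros.
So any real matrix is obtained by taking
\begin{equation}\label{values}
\nn(2i\omega_j)=10iA_{jj},\qquad
\nn(i\omega_j\pm i\omega_k)=\tfrac{5i}2(A_{jk}\pm A_{kj}).
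\end{equation}

Next consider the term of type $z_a^4\bar z_{a+3}$ in $N_0^{(5)}$. Write $\nn_l=\nn(il\omega_a)$, and
measure the arguments of $\cc$ in units of $i\omega_a$. This term involves only
$\nn_{\pm2}$ and $\nn_{\pm3}$, because $\nn_0=\nn_{\pm1}=\nn_{\pm4}=0$. It is homogeneous of
degree one under real scaling of $(\nn_2,\nn_3)$. It has three contributions:
the quintic term of \eqref{mem}, which is a fifth difference of $(1+\lambda)\nn$; the cubic term
acting through the harmonic $z_a^2\bar z_{a+3}$; and the cubic term acting through the harmonic $z_a^3$.

Take $\nn_2=10i$. The first two contributions are continuous at $\nn_3=0$. For collinear
$z_a,z_{a+3}$, the coefficient of the third is
\[
\frac6{100}\,\frac{\cc(3,1,-4)\,\cc(1,1,1)}{\dd(3i\omega_a)}
=\frac6{100}(1+3i\omega_a)(\nn_3-3\nn_2)\,\frac{2i\im\nn_3}{\nn_3}.
\]
For general vectors it has the same scalar factor and a fixed tensor structure. The last
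quotient equals $0$ for real $\nn_3$ and $2$ for imaginary $\nn_3$. Hence the whole term has a limit as
$\nn_3\to0$ along either axis, and at least one of these limits has a nonzero collinear
coefficient. Call that limit $\cD_a/2$. It depends only on $\omega_a$.

Fix $\omega_1,\omega_2,\omega_3$, and apply Proposition~\ref{net} to these $\cD_a$. Then choose the
remaining frequencies. Prescription \eqref{values} gives $\nn(3i\omega_a)=0$. Replace this by a small nonzero
value on the selected axis. Also replace any other zero value in \eqref{values} by a small
nonzero one. By homogeneity, \eqref{trunc} is then arbitrarily close to \eqref{NF}, after
rescaling $X$ by $A_{11}$. It is therefore extensive.

It remains to exclude other imaginary zeros. Add to $\dd$ the function
$(t_1+t_2\lambda)\Pi_0(\lambda)(1+\lambda)^{-n}$, with $n$ large. Here $\Pi_0$ is a real polynomial whose only zeros
are double zeros at all the prescribed points. Each further imaginary point is a zero for exactly
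one $(t_1,t_2)\in\RR^2$. These exceptional pairs lie on countably many smooth curves,
which we avoid.
\end{proof}

Let $d^*$ be the coefficient vector of this polynomial, as in \eqref{kernel}, with $J$ large.
By Hermite interpolation, the values $\dd(i\omega_j)$ can be varied independently. So there is a
$2m$-dimensional closed ball $\mathbb D$ of coefficient vectors, centered at $d^*$, on which
$d\mapsto(\lambda_1,\dots,\lambda_m)$ is a diffeomorphism onto a neighborhood of $i\omega$.

We take $\mathbb D$ small, then $\nu$ small, then $c$ small. The last two limits are regular
perturbations of the characteristic function and of the finitely many coefficients in \eqref{trunc}.
Moreover, $\dd(\lambda)=\lambda+O(1)$ uniformly near the imaginary axis. Thus, for all $d\in\mathbb D$,
the rigid system \eqref{rigid} has only the simple characteristic roots $0,\lambda_j,\bar\lambda_j$
in a fixed strip $|\re\lambda|\le\gamma_0\le1/4$. Its principal part is as close as we wish to that of
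Lemma~\ref{memory}. We also take $c$ so small that $a_0:=aH'(0)\ge1$, and that
$\lambda+1+c\hh-\nu\Delta$ has a uniformly bounded inverse $\mathcal R(\lambda)$ on $H^2$ and on $W^{2,\infty}$
in the strip.

\begin{lemm}\label{stiff}
For small $\eps$ and $d\in\mathbb D$, system \eqref{sys} has a radial equilibrium $U_*$, belonging to
every $H^s\times H^s$. In the strip, the spectrum of its linearization $\cL$ consists of
semisimple eigenvalues $0,\lambda_j,\bar\lambda_j$, each with a three-dimensional eigenspace that
transforms as $\CC^3$ under $O(3)$. The normal form \eqref{formal} exists to any order.
The eigenvalues and the normal form coefficients are continuous in $d$, and converge uniformly
to those of \eqref{rigid} as $\eps\to0$.
\end{lemm}

\begin{proof}
\emph{Step 1: a linear problem.} For $\lambda$ in the strip and $F\in H^2$, consider the following problem for
$u\in H^6$ and $V\in\CC^3$:
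\begin{equation}\label{lin}
(\lambda+a_0)u-\eps^{-1}\Delta Lu-V\cdot\nabla Q=F,\qquad\int u\nabla Q=0.
\end{equation}
Put $\|u\|_*=\|u\|_\infty+\|\Delta u\|_{H^4}$. This norm controls $W^{2,\infty}$ and the local
$H^6$-norms. We claim that \eqref{lin} is uniquely solvable, with
\begin{equation}\label{est}
\|u\|_{H^6}+|V|\lesssim\|F\|_{H^2},\qquad\|u\|_*\lesssim\eps^{3/4}\|F\|_{H^2}.
\end{equation}
We also claim that, for bounded $\lambda$, the map $F\mapsto V$ converges in norm to
$F\mapsto\gamma^{-1}\int FW$, and that $u\to0$ in $H^6$ for each $F$.

Set $\zeta=\eps(\lambda+a_0)$, $\cV=p'(Q)-1\in C_c^\infty$ and $S_\zeta=(\zeta-\Delta+\Delta^2)^{-1}$.
The equation reads
\[
u-\Delta S_\zeta(\cV u)=\eps S_\zeta(F+V\cdot\nabla Q).
\]
Suppose first that $|\zeta|$ is small. Since $\re\zeta>0$, the Fourier transform gives
\[
\|S_\zeta F\|_*\lesssim|\zeta|^{-1/4}\|F\|_{H^2},\qquad
\|S_\zeta F\|_{H^6}\lesssim|\zeta|^{-1}\|F\|_{H^2}.
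\]
Also $-\Delta S_\zeta=(1-\zeta S_\zeta)(1-\Delta)^{-1}$. On the functions vanishing at infinity with
$\|u\|_*<\infty$, the operator $(1-\Delta)^{-1}\cV$ is compact, and
$I+(1-\Delta)^{-1}\cV$ has kernel $\ker L$. Lemma~\ref{profile} and the constraint in \eqref{lin} therefore give
\[
\|u\|_*\lesssim\eps|\zeta|^{-1/4}\big(\|F\|_{H^2}+|V|\big).
\]
Testing \eqref{lin} by $W$ and using $L\Delta W=0$, we find
\[
\gamma V-\int FW=-\frac\zeta\eps\int W\Delta S_\zeta(\cV u)-\int(F+V\cdot\nabla Q)\,\zeta S_\zeta W.
\]
The right-hand side is $o(1)(\|F\|_{H^2}+|V|)$ as $\zeta\to0$, because $\zeta S_\zeta\to0$ strongly in $L^2$.
Since $|\zeta|\gtrsim\eps$, the estimates and the convergence statements follow.

If $|\zeta|$ is bounded away from zero, then so is $|\im\zeta|$. The operator $\Delta L$ has real spectrum.
Indeed, its essential spectrum is $(-\infty,0]$, and $\Delta Lu=\zeta u$ implies
$\zeta(u,Lu)=-\|\nabla Lu\|^2$. It is also a lower-order perturbation of $-\Delta^2$. Thus
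\[
u=\eps(\zeta-\Delta L)^{-1}F+(\eps/\zeta)V\cdot\nabla Q,
\]
and the constraint gives $|V|\lesssim\|F\|_{H^2}$ and $\|u\|_{H^6}\lesssim\eps\|F\|_{H^2}$.
In both cases solvability follows, since the Fredholm index is zero.

\emph{Step 2: the equilibrium.} For radial $F$, let $u$ solve \eqref{lin} with $\lambda=0$. Then $V=0$.
Let $v$ solve the stationary nutrient equation with $H(Q+u)$. It is bounded in $H^4$, and differs from
$v_0=-\mathcal R(0)\hh$ by $O(\eps^{3/4})$ in $W^{2,\infty}$. The pair $(Q+u,v)$ is an equilibrium if
\[
F=(\alpha v-a)H(Q+u)+a_0u+\eps^{-1}\Delta\big[p(Q+u)-p(Q)-p'(Q)u\big].
\]
The bracket is supported in a fixed ball, because $p$ is linear near $0$. By \eqref{est}, the last
term is $O(\eps^{1/2})$ in $H^2$. The other terms differ from $(\alpha v_0-a)\hh$ by products of a
bounded $H^2$-function and an $O(\eps^{3/4})$ function in $W^{2,\infty}$. The same bounds hold for
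Lipschitz constants on bounded sets. The contraction principle gives $U_*=(Q_\eps,v_\eps)$, which
converges to $(Q,v_0)$ in $H^6\times H^4$, with $\|Q_\eps-Q\|_*\lesssim\eps^{3/4}$.
Elliptic regularity gives all higher derivatives.

\emph{Step 3: the spectrum.} In the moving frame, the linear problem is
\begin{equation}\label{pencil}
(\lambda-\cL)(u,v)-V\cdot\nabla U_*=(F_1,F_2),\qquad\int u\nabla Q=0.
\end{equation}
Write its first equation as \eqref{lin}, and eliminate $v$. The estimates of Step 2 give
\[
F=F_1+\alpha\hh\,\mathcal R(\lambda)(F_2+V\cdot\nabla v_0)+o(1)\big(\|F\|_{H^2}+\|F_2\|_{H^2}\big),
\]
uniformly in the strip. For large $|\lambda|$ this is uniquely solvable, since
$\mathcal R(\lambda)\nabla v_0\to0$ in $H^2$. For bounded $\lambda$, the operator acting on $F$ is holomorphic, and converges in norm to
the rank-three perturbation of the identity obtained by setting $V=\gamma^{-1}\int FW$.
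This is the linearization of \eqref{rigid}.

By Rouch\'e's theorem and $O(3)$-equivariance, the inverse of \eqref{pencil} has only simple poles,
each of rank three, and they converge to the nonzero roots for \eqref{rigid}. There is no pole at $0$.
Since $\cL\nabla U_*=0$, this is the assertion about the spectrum.

\emph{Step 4: the normal form.} Expand $(u,v)-U_*$ and $V=X'$ in the moving frame in powers of
$z,\bar z$, with linear part $V=\sqrt\nu\sum(\lambda_jz_j+\bar\lambda_j\bar z_j)$. Each coefficient
solves \eqref{pencil}, where $\lambda$ is the corresponding sum of eigenvalues and the source
is determined by lower-order coefficients. For a resonant monomial, the polar part of the inverse
determines the coefficient of $N_j$, and the regular part determines that of $(u,v,V)$.
Both parts are given by Cauchy integrals on fixed circles.

By induction on the degree, the sources converge in $H^2\times H^2$. The coefficients of $u$ tend
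to zero in $H^6$ and are $O(\eps^{3/4})$ in $\|\cdot\|_*$, while those of $v$ and $V$ converge.
In this induction the only singular terms are $\eps^{-1}\Delta(p^{(n)}(Q_\eps)u\cdots u)$ with $n\ge2$.
They have fixed compact support and are $O(\eps^{1/2})$. The limit is therefore a formal solution of \eqref{rigid}.

Finally, integrate the monomials of $V$ of nonzero frequency to obtain $X$, and collect the others in $N_0$.
Remove the resonant monomials from $\Xi$ by a near-identity change of $z$. These operations are continuous
in the coefficients, and the normalization \eqref{formal} is unique.
\end{proof}

Fix $\eps$ small. By Brouwer's theorem, the image of $\mathbb D$ under
$d\mapsto(\lambda_j)$ still contains a neighborhood of $i\omega$. So for every small $\eta>0$ we can choose
$d\in\mathbb D$ such that
\begin{equation}\label{detune}
\lambda_j=i\omega_j+\eta^2\mu_j,\qquad j=1,\dots,m.
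\end{equation}
The corresponding principal parts are all close to that of Lemma~\ref{memory}.
They are thus extensive, with common constants.

\subsection{Proof of Theorem~\ref{teo:low}: Lower bounds}

We work with \eqref{sys}, written as $U_t=\mathbf A(-\Delta)U+\cN(U)$, where
\[
\mathbf A(\xi)=\begin{pmatrix}-\eps^{-1}\xi(\xi+1)-a_0&0\\-H'(0)&-\nu\xi-1\end{pmatrix}.
\]
The local operator $\cN$ is at least quadratic. Its only term involving derivatives is
$\eps^{-1}\Delta(p(u)-u)$, which vanishes where $|u|$ is small. All estimates below are uniform for $d\in\mathbb D$.

\medskip\noindent{\bf One spot.}
On $\RR^3$ use $\cZ_0=H^3\times H^1$ and $\cY_0=L^2\times L^2$. The map $\cN:\cZ_0\to\cY_0$ is smooth,
and $\cL$ is sectorial. Let $\Pi_c$ be the spectral projection for the eigenvalues in Lemma~\ref{stiff}.
On $\ker\Pi_c$, the operator $\cL$ satisfies hypothesis (a) of Lemma~\ref{lift}.

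Truncate the formal solution at degree seven and return to the fixed frame. This gives a smooth map
$\Theta(\bar Y,z)$ with $\Theta(0)=U_*$, whose differential at $0$ is an isomorphism onto the range of $\Pi_c$.
If $(\bar Y,z)$ follows the truncated normal form, then $\Theta$ solves \eqref{sys} up to an error $O(|z|^8)$.
Substitute
\begin{equation}\label{ansatz}
U=\Theta(\bar Y,z)+\eta^6q,\quad\Pi_cq=0,\qquad
z_j=\eta e^{i\omega_jt}\hat z_j,\quad\bar Y=\eta^3\hat X,
\end{equation}
with $y=(\hat z,\hat X)$ in a fixed compact set and $\|q\|_{\cZ_0}\le1$.

Projection by $\Pi_c$ shows that $(\bar Y,z)$ follows the normal form up to $O(\eta^7)$.
The complementary projection gives $q_t=\cL q+O(\eta)$. Let $F$ be the vector field \eqref{trunc}.
By \eqref{detune}, in the slow time $\eta^2t$ we obtain
\begin{equation}\label{one}
y'=F(y)+O(\eta^2),\qquad\eta^2q'=\cL q+O(\eta).
\end{equation}
The errors are bounded in $C^{k+1}$ with respect to $(y,q)$. An additional forcing of size
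$O(\eta^7)$ in $\cY_0$ does not change this form.

\medskip\noindent{\bf The background.}
Let $\Omega$ be $1$-thick. For small $\kappa>0$ set
\[
|f|_\kappa=\sup_{x_0\in\Omega}\big\|e^{-\kappa|\cdot-x_0|}f\big\|_{L^2(\Omega)}.
\]
Let $\cY_\Omega$ be the space of pairs $\mathsf w=(w_1,w_2)$ with this norm. Let $\cZ_\Omega$ consist of the
pairs in $D(R^{3/2})\times H^1$, with norm
\[
|w_1|_\kappa+|Rw_1|_\kappa+|\nabla Rw_1|_\kappa+|w_2|_\kappa+|\nabla w_2|_\kappa.
\]
This norm controls $\|w_1\|_\infty$, by Moser's local estimate and the uniform Sobolev inequality.
It also controls the interior $H^3\times H^1$-norms on balls of fixed radius.

In each weighted $L^2$-space, integration by parts places the numerical range of $R$ in
$\{\re\xi\ge-\kappa^2,\ |\im\xi|\le2\kappa(\re\xi+\kappa^2)^{1/2}\}$.
Choose $\kappa_0$ small and then $\kappa$ small. On the boundary of the sector
$|\arg(\xi+\kappa_0)|\le\pi/8$, the resolvent of $R$ is then $O((1+|\xi|)^{-1})$.
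In this sector, the diagonal entries of $\mathbf A(\xi)$ have real parts at most $-c_2(1+|\xi|^2)$ and
$-c_2(1+|\xi|)$, respectively, with $c_2>0$. Cauchy's formula and the inequality
$|\nabla f|_\kappa^2\lesssim|f|_\kappa(|Rf|_\kappa+|f|_\kappa)$ give
\begin{equation}\label{back}
\|e^{t\mathbf A(R)}\|_{\cY_\Omega\to\cZ_\Omega}\lesssim t^{-7/8}e^{-c_3t},
\end{equation}
with constants independent of $\Omega$.

\medskip\noindent{\bf Many spots.}
We shall choose $\rho_1$ large, then $\eta$ small, then $\rho\ge4\rho_1$ large. Let $\Omega$ be $3\rho$-thick,
and take a maximal family of disjoint balls $B(x_j,3\rho)\subset\Omega$, $j=1,\dots,N$. The balls of triple
radius cover $\Omega$, so $N\ge|\Omega|/|B(0,9\rho)|$.

Let $\chi_j$ equal $1$ on $B(x_j,\rho)$ and be supported in $B(x_j,2\rho)$, with derivatives $O(1/\rho)$.
Define $\chi_j^1$ in the same way using $\rho_1$. We look for a solution
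\[
U=\sum_j\chi_jU_j+\mathsf w,
\]
where $U_j$ is defined on $\RR^3$ and $\mathsf w$ on $\Omega$. Write $\mathbf A$ for $\mathbf A(-\Delta)$.
By locality, $U$ solves \eqref{sys} with Neumann conditions if
\begin{align}
\partial_tU_j={}&\mathbf AU_j+\cN(U_j)+\chi_j^1\big[\cN(U_j+\mathsf w)-\cN(U_j)\big],\label{Uj}\\
\partial_t\mathsf w={}&\mathbf A(R)\mathsf w+\sum_j[\mathbf A,\chi_j]U_j
+\sum_j\big[\cN(\chi_jU_j)-\chi_j\cN(U_j)\big]\notag\\
&+\Big(1-\sum_j\chi_j^1\Big)\Big[\cN\Big(\sum_j\chi_jU_j+\mathsf w\Big)-\cN\Big(\sum_j\chi_jU_j\Big)\Big].\label{w}
\end{align}
Use \eqref{ansatz}, centered at $x_j$, for each $U_j$, with variables $(y_j,q_j)$. Put
$\mathsf w=\eta^8q_0$, with $\|q_0\|_{\cZ_\Omega}\le1$. The last term of \eqref{Uj} is $O(\eta^8)$, so each
spot obeys \eqref{one}.

Let $\delta(\rho)$ bound the norms, outside $B(0,\rho/2)$, of $\Theta$ and of its required parameter derivatives.
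By compactness, $\delta(\rho)\to0$ as $\rho\to\infty$. After division by $\eta^8$, the three source terms in
\eqref{w} have $C^{k+1}$-norms, with values in $\cY_\Omega$, of order
\[
\eta^{-8}\rho^{-1},\qquad\eta^{-8}(\eta^6+\delta(\rho))^2,\qquad\delta(\rho_1)+\eta,
\]
respectively. For the last two we used that $|u|$ is small on their supports, so that they contain no derivatives.
These bounds do not depend on $N$, because the balls are disjoint and the weights decay exponentially.
With our order of choices, all three are as small as we wish.

Give $q=(q_0,q_1,\dots,q_N)$ the maximum norm. By \eqref{one} and \eqref{back}, the system has the form
\eqref{slow}, in case (a), with $\beta=\eta^2$. Lemma~\ref{lift} provides solutions, bounded for all
$t\ge0$, whose $y$-components have entropy at least $h_0\eta^2N$ in the time of \eqref{sys}.
The value of $\eta$, and hence the choice \eqref{detune} of the data, is independent of $\Omega$.

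A small change of $A,B,C,P,\sigma_s$ only adds to $\cN$ small terms without derivatives, which vanish at $U=0$.
All the preceding estimates persist. This gives the open set of constants.

\medskip\noindent{\bf Conclusion.}
Distinct $y$ give uniformly distinct $U$. To see this, note that for large $\rho_1$ the linear map
$\Pi_c\chi_j^1D\Theta(0)$ is invertible. On the invariant graph, the map
$(\bar Y_j,z^{(j)})_j\mapsto(\Pi_c\chi_j^1U)_j$ is a small Lipschitz perturbation of the product of these
linear maps, up to a constant. Indeed, $q$ enters with a factor $\eta^6$, and undoing the scaling in
\eqref{ansatz} costs at most $\eta^{-3}$. So the solutions $U$ also have entropy at least $h_0\eta^2N$
in $L^2\times L^2$.

The forcing terms in their equations are bounded in $L^2$, so they are strong solutions. By parabolic
smoothing, comparison and \eqref{comp}, they satisfy $0\le\sigma\le1$ after a common finite time. From then on
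they are trajectories of the semiflow of \cite{MRS}. Their closure $\mathcal K$ is compact and positively invariant.
The entropy of the time-one map on $\mathcal K$ equals its entropy on the maximal invariant subset of $\mathcal K$
\cite[Cor.~8.6.1]{Wa}. That subset consists of bounded complete trajectories, and so lies in $\cA_\Omega$. Hence
\[
\ent(\cA_\Omega)\ge h_0\eta^2N\ge c_*|\Omega|.
\]

On $\mathcal K$, the functions $\fhi$ and $\sigma$ are bounded in $L^\infty$ independently of $\Omega$.
The $L^2$ energy estimate for the difference of two solutions therefore gives the time-one map a Lipschitz
constant $e^\Lambda$, with $\Lambda$ independent of $\Omega$. Two points at distance at most $re^{-\Lambda n}$
remain $r$-close for $n$ steps. So the entropy of the maximal invariant subset of $\mathcal K$ is at most
$\Lambda$ times its fractal dimension. This gives $\dim(\cA_\Omega)\ge c_*|\Omega|/\Lambda$.
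Returning to the original units only changes $c_*$ and the thickness by fixed factors. \qed

\end{document}
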